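# Kernels and images of representations of quantum $\mathfrak{gl}_\infty$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du and Fu proved over $\mathbb Q(v)$ that the homomorphism $\zeta_r$ from quantum $\mathfrak{gl}_\infty$ to the infinite $q$-Schur algebra is not onto, and they presented its image. We determine the image and the kernel of $\zeta_r$ over every commutative ring, and all simple modules of the image over every field. We then pass from tensor space to arbitrary irreducible representations. Over any field of characteristic not $2$ in which $v$ is not a root of unity, we classify the prime ideals of quantum $\mathfrak{gl}_\infty$. Each is the annihilator of an explicit integrable module.

## 1. Introduction

The quantum group of $\mathfrak{gl}_n$ maps onto the $q$-Schur algebra [BLM], and the kernel is generated by Cartan elements [DG, DP, Do]. Du and Fu [DF] studied the corresponding map $\zeta_r:\mathbf U(\infty)\to\mathcal S(\infty,r)$ over $\mathbb Q(v)$. They found generators for its kernel [DF, 4.7], showed that it is not surjective for $r\ge1$ [DF, 5.4], and classified the simple *weight* modules of its image [DF, 9.3]. For the Lie algebra $\mathfrak{sl}_\infty$ over an uncountable algebraically closed field of characteristic $0$, the kernels of all irreducible representations are known. They were classified by Penkov and Petukhov [PP2], building on work of Zhilinskii [Zh, PP1].

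We strengthen the results of Du and Fu in two steps. First, over any commutative ring, we show that the image of $\zeta_r$ consists exactly of the endomorphisms satisfying a locality condition, and that the kernel is still generated by Cartan elements (Theorem 2.2). This includes roots of unity, and it removes the weight hypothesis from the classification of simple modules.

The second step is our main result, Theorem 6.2. When $v$ is not a root of unity and the characteristic is not $2$, we find all prime ideals of $\mathbf U(\infty)$. These include the kernel of every irreducible representation, with no weight or integrability assumption. The ground field may be $\mathbb Q(v)$. Over $\mathbb C$, the nonzero primitive ideals correspond bijectively to the following data:

- two integers $s,g\ge0$ and two partitions $\alpha,\beta$;
- if $s=0$, a sequence $(c_i)_{i\in\mathbb Z}$ in $\mathbb C^\times$ with all $c_i^2$ equal; if $s>0$, a single number in $\mathbb C^\times$.

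The discrete labels are those of [PP2], and the sets of highest weights in §3 are Zhilinskii's coherent local systems. The signs, which survive exactly when $s=0$, have no classical counterpart. The proof in [PP2] uses associated varieties and the classification of primitive ideals in finite rank. Ours uses neither. We embed a parabolic subalgebra in the tensor product of Hayashi's oscillator algebra [Ha] and a Levi subalgebra, and split oscillator representations off a prime ideal one at a time. The model is the classical splitting of a Weyl algebra from a localized enveloping algebra with a Heisenberg ideal [Di, Ch. 4].

The map $\zeta_r$ is treated in §2. In §3 we construct a family of prime ideals. We deal with primes whose quotient has Cartan torsion in §4, and with the others in §5. The classification is completed in §6.

**Notation and conventions.** We use the generators $E_i,F_i,K_i^{\pm1}$ $(i\in\mathbb Z)$ and relations of [DF, 2.1]. Thus $K_iE_j=v^{\delta_{ij}-\delta_{i,j+1}}E_jK_i$, $\widetilde K_i=K_iK_{i+1}^{-1}$, and
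$$\Delta(E_i)=E_i\otimes\widetilde K_i+1\otimes E_i,\quad \Delta(F_i)=F_i\otimes1+\widetilde K_i^{-1}\otimes F_i,\quad\Delta(K_i)=K_i\otimes K_i .$$
The letter $\eta$ denotes a finite interval of $\mathbb Z$, and $\epsilon_i$ is a unit vector. Ideals are two-sided.

Let $\mathcal Z=\mathbb Z[v,v^{-1}]$, and let $R\ne0$ be a commutative $\mathcal Z$-algebra. We write $U_R(\eta)$ for the Lusztig form of quantum $\mathfrak{gl}_\eta$ tensored with $R$, and $U_R(\infty)=\bigcup_\eta U_R(\eta)$. The natural modules $\Omega_\eta\subset\Omega$ have bases $\{\omega_i\}$. The endomorphism algebras of $\Omega_\eta^{\otimes r}$ and $\Omega^{\otimes r}$ over the Hecke algebra are $\mathcal S_R(\eta,r)$ and $\mathcal S_R(\infty,r)$. The image of $\zeta_r:U_R(\infty)\to\mathcal S_R(\infty,r)$ is $U_R(\infty,r)$. Finally, $\mathcal K_R(\infty,r)=\bigcup_\eta\mathcal S_R(\eta,r)$, where endomorphisms are extended by zero on the remaining weight spaces.

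## 2. The image and kernel of $\zeta_r$ over a commutative ring

Fix $r\ge0$ and $\eta=[m,n]$. Let $\Lambda=\{\lambda\in\mathbb N^\eta\mid\sum\lambda_i\le r\}$, and consider
$$\zeta_\eta:U_R(\eta)\longrightarrow\mathcal S_R(\eta,\le r):=\prod_{d=0}^r\mathcal S_R(\eta,d).$$
For $h\in U^0_R(\eta)$, let $h(\mu)$ be its eigenvalue on vectors of weight $\mu\in\mathbb Z^\eta$.

To a matrix $A=(a_{ij})_{i,j\in\eta}$ over $\mathbb N$ with zero diagonal, [DF, §2] attaches monomials in divided powers
$$E^{(A^+)}=M_n\cdots M_{m+1},\qquad F^{(A^-)}=M'_{m+1}\cdots M'_n.$$
Here $M_j$ has weight $\sum_{k<j}a_{kj}(\epsilon_k-\epsilon_j)$ and $M_j'$ has weight $\sum_{k<j}a_{jk}(\epsilon_j-\epsilon_k)$. These monomials give bases of $U_{\mathcal Z}^\pm(\eta)$ [DF, 2.2]. Put $\sigma_i(A)=\sum_{k<i}(a_{ki}+a_{ik})$, and write $1_\lambda$ for the weight idempotents. The elements
$$E^{(A^+)}1_\lambda F^{(A^-)}\qquad(\lambda\in\Lambda,\ \lambda_i\ge\sigma_i(A)\text{ for all }i)\tag{2.1}$$
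give a basis of $\mathcal S_{\mathcal Z}(\eta,\le r)$; see [DP, §5] and [DF, 3.6]. Also, $q$-Schur algebras commute with base change [DJ].

**Lemma 2.1.** *The map $\zeta_\eta$ is onto. Its kernel is generated by $\mathfrak k=\{h\in U_R^0(\eta)\mid h(\lambda)=0\text{ for all }\lambda\in\Lambda\}$.*

*Proof.* The elements $\prod_i\left[{K_i;0\atop t_i}\right]$, $t\in\Lambda$, have a unitriangular matrix of values on $\Lambda$. So $U^0_{\mathcal Z}(\eta)\to\mathcal Z^\Lambda$ is a split surjection, and we may assume $R=\mathcal Z$. Define $1_\lambda\in\bar U=U_{\mathcal Z}(\eta)/(\mathfrak k)$ by the characteristic function of $\lambda$. It suffices to show that the elements (2.1) span $\bar U$.

If $x$ has weight $\nu$, then $hx1_\lambda=h(\lambda+\nu)x1_\lambda$. If $(\lambda+\nu)_i=-k<0$, then $h=\left[{K_i;k-1\atop r+k}\right]$ lies in $\mathfrak k$ and $h(\lambda+\nu)=\pm1$, so $x1_\lambda=0$. If no entry is negative, then $x1_\lambda=1_{\lambda+\nu}x1_\lambda$.

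We now straighten as in [DF, 4.5]. The elements $E^{(A^+)}1_\lambda F^{(A^-)}$ span $\bar U$. Suppose $\lambda_i<\sigma_i(A)$, and put $e=M_i\cdots M_{m+1}$ and $f=M'_{m+1}\cdots M_i'$. The factor $e1_\lambda f$ is zero or equals $ef1_\mu$, where $\mu=\lambda-\operatorname{wt}f\in\Lambda$. The $i$th entry of $\mu+\operatorname{wt}e$ is $\lambda_i-\sigma_i(A)<0$, so $ef1_\mu=(ef-fe)1_\mu$. By the commutation formula for divided powers, $ef-fe$ is a sum of terms in $U^+_{\mathcal Z}U^0_{\mathcal Z}U^-_{\mathcal Z}$ of smaller total degree in the $E_j,F_j$. Induction on this degree finishes the proof. $\square$

Call $f\in\mathcal S_R(\infty,r)$ *local* if there are an interval $\eta=[m,n]$ and linear endomorphisms $f_d$ of $\Omega_\eta^{\otimes d}$ $(0\le d\le r)$ such that
$$f(p\otimes w\otimes p')=p\otimes f_d(w)\otimes p'.\tag{2.2}$$
Here $w\in\Omega_\eta^{\otimes d}$, $p$ is any product of vectors $\omega_i$ with $i<m$, $p'$ is any product of vectors $\omega_i$ with $i>n$, and the total degree is $r$.

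**Theorem 2.2.** *For every $R$ and every $r\ge1$:*

1. *$U_R(\infty,r)$ is the set of local elements of $\mathcal S_R(\infty,r)$. In particular, $\zeta_r$ is not onto.*
2. *$\ker\zeta_r$ is generated by the elements of $U^0_R(\infty)$ which vanish on all $\lambda\in\mathbb N^{\mathbb Z}$ with $\sum\lambda_i\le r$.*
3. *$\mathcal K_R(\infty,r)$ is an ideal of $U_R(\infty,r)$, with quotient $U_R(\infty,r-1)$.*

*Proof.* The algebra $U_R(\eta)$ acts on $\omega_i$, $i\notin\eta$, through the counit. So for $u\in U_R(\eta)$, the map $\zeta_r(u)$ satisfies (2.2) with $(f_d)=\zeta_\eta(u)$.

Conversely, let $f$ be local. Each $f_d$ commutes with the Hecke algebra of degree $d$, so $(f_d)=\zeta_\eta(u)$ for some $u$ by Lemma 2.1. The tensors with weakly increasing indices generate $\Omega^{\otimes r}$ over the Hecke algebra and are covered by (2.2). Hence $f=\zeta_r(u)$. A local map acts on $\omega_i^{\otimes r}$ by one scalar for all large $i$. So the weight projection onto the span of the $\omega_{2i}^{\otimes r}$ is not local. This proves (1).

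The same argument gives $\ker\zeta_r\cap U_R(\eta)=\ker\zeta_\eta$, so (2) follows from Lemma 2.1. Finally, the kernel of $U_R(\infty,r)\to U_R(\infty,r-1)$ consists of the local maps with $f_d=0$ for $d<r$, which gives (3). $\square$

**Corollary 2.3.** *Let $R$ be any field. Every simple $U_R(\infty,r)$-module is a weight module, and these modules are parametrized by the partitions of size at most $r$.*

*Proof.* Let $M$ be simple, and take $d$ minimal such that the action factors through $U_R(\infty,d)$. Put $\mathcal K=\mathcal K_R(\infty,d)$. Then $\mathcal KM=M$, so $M=\bigoplus1_\lambda M$. The simple modules of a ring which are not killed by an ideal $\mathcal K$ correspond by restriction to the simple $\mathcal K$-modules. As a Hecke module, every weight space of $\Omega^{\otimes d}$ is isomorphic to one of $\Omega_{[1,d]}^{\otimes d}$. So $\mathcal K$ is Morita equivalent to $\mathcal S_R([1,d],d)$, whose simple modules are indexed by the partitions of $d$ [DJ]. $\square$

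## 3. Integrable modules and their annihilators

From now on $\Bbbk$ is a field of characteristic not $2$, and $v\in\Bbbk^\times$ is not a root of unity. Put $\mathbf U=U_\Bbbk(\infty)$ and $\mathbf U_\eta=U_\Bbbk(\eta)$. For an ideal $J$ of $\mathbf U$, put $J_\eta=J\cap\mathbf U_\eta$. All ideals are graded by weight, since they are stable under conjugation by the $K_i$. When $|\eta|=n$, we number the entries of weights from $1$ to $n$.

We use the following standard facts; see [Ja, Chs. 2, 5, 6, 8], [APW], [BG] and [RTF].

- **(F1)** $\mathbf U_\eta$ is a Noetherian domain and has a PBW basis.
- **(F2)** Finite dimensional modules are completely reducible over the subalgebra generated by the $E_i,F_i,\widetilde K_i^{\pm1}$. For dominant $\lambda\in\mathbb Z^n$, the simple module $L(\lambda)$ has the Weyl character. The sum of the $L(\lambda)$ with $\lambda_n\ge0$ is faithful.
- **(F3)** $\mathbf U_{[1,n]}$ has central elements $e_1,\dots,e_n$ which act on highest weight vectors as the elementary symmetric polynomials in the $v^{-2i}K_i^2$.
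- **(F4)** An ideal containing $E_i^m$ contains $\prod_{|j|<m}(\widetilde K_i^2-v^{2j})$; see the proof of [Ja, 2.3].
- **(F5)** Write $[x,y]_q=xy-qyx$. Lusztig's automorphisms $T_j^{\pm1}$ permute the $K_i$, fix $E_i$ for $|i-j|>1$, and send $E_{j+1}$ to nonzero multiples of $[E_j,E_{j+1}]_{v^{\mp1}}$.

By a *root vector* we mean a nonzero multiple of $T(E_i)$, where $T$ is a product of the $T_j^{\pm1}$.

By (F2), the classical branching and Pieri rules hold. For $\eta\subset\eta'$ of sizes $n\le N$, the $\mathbf U_\eta$-module $L(\mu)$ occurs in the $\mathbf U_{\eta'}$-module $L(\lambda)$ if and only if
$$\lambda_i\ge\mu_i\ge\lambda_{i+N-n}\qquad(1\le i\le n).\tag{3.1}$$

Let $C=\mathbf U/(E_i,F_i)=\Bbbk[K_i^{\pm1}]/(K_i^2-K_{i+1}^2)$. It is the union of the Noetherian algebras $C_\eta$ defined in the same way. Put $z=K_0^2\in C$. For $\mathfrak p\in\operatorname{Spec}C$, let $\mathbb F_{\mathfrak p}$ be the fraction field of $C/\mathfrak p$, viewed as a $\mathbf U$-module. A prime $\mathfrak p$ amounts to a prime of $\Bbbk[K_0^{\pm1}]$ together with the signs $\widetilde K_i\equiv\pm1$.

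Suppose that a $\mathbf U_\eta$-module $M$ is killed by a power of each $E_i$ and $F_i$. By (F4), each $\widetilde K_i$ is diagonalizable with finitely many eigenvalues $\pm v^j$. So $M$ is locally finite over the subalgebra in (F2), and
$$M\cong\bigoplus_\lambda L(\lambda)\otimes N_\lambda.\tag{3.2}$$
Here $\lambda$ runs over representatives of the dominant weights modulo $(1,\dots,1)$. The $C_\eta$-module $N_\lambda$ consists of the vectors killed by all $E_i$ on which $\widetilde K_i^2=v^{2(\lambda_i-\lambda_{i+1})}$, with $K_i$ acting through $v^{-\lambda_i}K_i$.

Let $a=(a_i)_{i\ge1}$ and $b=(b_i)_{i\ge1}$ be weakly decreasing sequences in $\mathbb N\cup\{\infty\}$. Put
$$Q_n(a,b)=\{\lambda\in\mathbb Z^n\text{ dominant}\mid\lambda_i\le a_i,\ \lambda_{n+1-i}\ge-b_i\text{ for all }i\}.$$

**Lemma 3.1.** *There is a $\mathbf U$-module $W(a,b)$ whose restriction to each $\mathbf U_\eta$ is a direct sum of modules $L(\lambda)$, in which exactly the $\lambda\in Q_{|\eta|}(a,b)$ occur, such that*
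$$P(\mathfrak p;a,b):=\operatorname{Ann}_{\mathbf U}\big(W(a,b)\otimes\mathbb F_{\mathfrak p}\big)$$
*is prime for all $\mathfrak p$. If $\mathfrak p$ is maximal, then $W(a,b)\otimes\mathbb F_{\mathfrak p}$ is a simple $\mathbf U$-module.*

*Proof.* By (3.1), the sets $Q_n=Q_n(a,b)$ are closed under restriction. For large $M$ and any $N\ge2n$, finitely many given members of $Q_1\cup\dots\cup Q_n$ all occur in restrictions of
$$\big(\min(a_1,M),\dots,\min(a_n,M),0,\dots,0,-\min(b_n,M),\dots,-\min(b_1,M)\big)\in Q_N.$$
So we can choose increasing intervals $\eta_k$ exhausting $\mathbb Z$, weights $\lambda^k\in Q_{|\eta_k|}$, and embeddings $L(\lambda^k)\subset L(\lambda^{k+1})$, such that every member of $\bigcup Q_n$ eventually occurs. Let $W(a,b)$ be the union.

Then $W(a,b)\otimes\mathbb F_{\mathfrak p}$ is simple over $\mathbf U\otimes\mathbb F_{\mathfrak p}$. An ideal of $\mathbf U$ which does not kill it maps it onto itself, so the annihilator is prime. If $\mathfrak p$ is maximal, the highest weight space $\mathbb F_{\mathfrak p}$ of $L(\lambda^k)\otimes\mathbb F_{\mathfrak p}$ is simple over $\mathbf U^0_{\eta_k}$. Hence $L(\lambda^k)\otimes\mathbb F_{\mathfrak p}$ is simple over $\mathbf U_{\eta_k}$, and the union is simple over $\mathbf U$. $\square$

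**Lemma 3.2.** *Let $\Psi:\mathbf U\to\mathcal A\otimes\mathcal B$ be an algebra homomorphism. If a prime $P$ equals $\Psi^{-1}(\mathcal A\otimes J)$ for some ideal $J$ of $\mathcal B$, then $J$ can be chosen prime.*

*Proof.* By Zorn's lemma, choose $J$ maximal with this property. If $J_1,J_2\supsetneq J$ and $J_1J_2\subset J$, then the ideals $\Psi^{-1}(\mathcal A\otimes J_i)$ strictly contain $P$ and have product in $P$. This is impossible. $\square$

The oscillator algebra $\mathcal D_\eta$ has generators $x_i,\partial_i,\kappa_i^{\pm1}$ $(i\in\eta)$. Generators with different indices commute, and for each index
$$\kappa x=vx\kappa,\quad\kappa\partial=v^{-1}\partial\kappa,\quad\partial x-v^{\pm1}x\partial=\kappa^{\mp1}.$$
Each weight space of $\mathcal D_\eta$ is free of rank one over $\Bbbk[\kappa_i^{\pm1}\mid i\in\eta]$. Let $\mathcal D=\bigcup\mathcal D_\eta$. By [Ha], there is a homomorphism $\rho:\mathbf U\to\mathcal D$ with
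$$\rho(E_i)=x_i\partial_{i+1},\quad\rho(F_i)=x_{i+1}\partial_i,\quad\rho(K_i)=\kappa_i.$$
The algebra $\mathcal D$ acts on $\mathsf O=\Bbbk[x_i\mid i\in\mathbb Z]$. Over $\mathbf U_\eta$, this is a sum of copies of $\bigoplus_{d\ge0}L(d,0,\dots,0)$. Put $\Phi=(\rho\otimes1)\Delta$, and for an ideal $J$ of $\mathbf U$ put
$$J^\sharp=\Phi^{-1}(\mathcal D\otimes J).$$

**Lemma 3.3.**

1. *$\mathcal D_\eta$ is simple with centre $\Bbbk$. Hence $(\operatorname{Ann}M)^\sharp=\operatorname{Ann}(\mathsf O\otimes M)$.*
2. *$P(\mathfrak p;a,b)^\sharp=P(\mathfrak p;(\infty,a),b)$, and this ideal depends on $\mathfrak p$ only through $\mathfrak p\cap\Bbbk[z^{\pm1}]$.*
3. *Applying $\sharp$ to a proper ideal $|\eta|$ times gives an ideal which meets $\mathbf U_\eta$ in $0$.*

*Proof.* (1) Tensor products of simple algebras with centre $\Bbbk$ are again such, so consider one index. A central element is a Laurent polynomial with $f(v\kappa)=f(\kappa)$, hence a constant. A nonzero ideal is graded, so it meets $\Bbbk[\kappa^{\pm1}]$ in a nonzero ideal $(f)$. Computing $xf\partial$ and $\partial fx$ shows that $f$ divides both $f(v^{-1}\kappa)(\kappa^2-1)$ and $f(v\kappa)(v^2\kappa^2-1)$. If $f$ has a root, take a maximal string of roots $\xi,v\xi,\dots,v^k\xi$. Then $\xi^2=1=v^{2k+2}\xi^2$, which is impossible. So $\mathcal D$ is simple and acts faithfully on $\mathsf O$.

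(2) By the Pieri rule, the constituents of $\mathsf O\otimes L(\lambda)$ are the $L(\mu)$ with $\mu_1\ge\lambda_1\ge\mu_2\ge\dots\ge\mu_n\ge\lambda_n$. As $\lambda$ runs over $Q_n(a,b)$, these $\mu$ run over $Q_n((\infty,a),b)$: for a given $\mu$, take $\lambda_i=\min(\mu_i,a_i)$. This proves the equality. By (F2) and characters, the ideal is also the annihilator of $\mathsf O\otimes\mathbb F_{\mathfrak p}\otimes W(a,b)$.

Two primes over the same prime of $\Bbbk[z^{\pm1}]$ are the kernels of maps $\chi,\chi'$ to a common field, with $\chi'(K_i)=\varepsilon_i\chi(K_i)$ and $\varepsilon_i=\pm1$. The annihilator of a tensor product depends only on the annihilators of its factors. So it suffices to prove $\operatorname{Ann}(\mathsf O\otimes\Bbbk_\varepsilon)=\operatorname{Ann}\mathsf O$, where $K_i$ acts on $\Bbbk_\varepsilon$ by $\varepsilon_i$. Choose signs $\delta_i$ with $\delta_{i+1}=\varepsilon_i\delta_i$. The action on $\mathsf O\otimes\Bbbk_\varepsilon$ is $\rho$ followed by the automorphism $x_i\mapsto\delta_ix_i$, $\partial_i\mapsto\delta_i\varepsilon_i\partial_i$, $\kappa_i\mapsto\varepsilon_i\kappa_i$ of $\mathcal D$. So the kernels agree.

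(3) By the Pieri rule and (F2), $\mathsf O^{\otimes|\eta|}$ is faithful over $\mathbf U_\eta$. So the intersection is $Y=\{u\in\mathbf U_\eta\mid\Delta(u)\in\mathbf U_\eta\otimes J_\eta\}$, where $J$ is the given proper ideal. This is a proper ideal, and coassociativity gives $\Delta(Y)\subset\mathbf U_\eta\otimes Y$. For $u\in Y$, the scalar $\sum S(u_{(1)})u_{(2)}$ lies in $Y$, so the counit kills $Y$. Applying the counit to the second factor of $\Delta(u)$ gives $u=0$. $\square$

## 4. Prime ideals with Cartan torsion

**Lemma 4.1.** *Let $J$ be an ideal of $\mathbf U_\eta$. Suppose that $J$ contains a nonzero polynomial in some $K_jK_l^{-1}$, $j\ne l$, or a power of a root vector of $\mathbf U_\eta$. Then $J$ contains a power of each $E_i$ and $F_i$, and a nonzero polynomial in each $\widetilde K_i$.*

*Proof.* If $T(E_i)^m\in J$, apply (F4) to $T^{-1}(J)$. This reduces the second case to the first.

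So let $f(\kappa)\in J$, where $\kappa=K_jK_l^{-1}$. For at least one $i$ we have $\kappa E_i=v^pE_i\kappa$ with $p\ne0$. For any such $i$, the ideal $J$ contains $E_i^mf(\kappa)$ and $f(\kappa)E_i^m=E_i^mf(v^{pm}\kappa)$. For large $m$, these two Laurent polynomials are coprime. Hence $E_i^m\in J$, and likewise $F_i^m\in J$. By (F4), $J$ contains a nonzero polynomial in $\widetilde K_i$. Repeating the argument with $\kappa=\widetilde K_i$ reaches the neighbours of $i$, and eventually every index. $\square$

For a prime $P$ of $\mathbf U$, put
$$t(P)=\{u\in\mathbf U\mid f(\widetilde K_0)u\in P\text{ for some polynomial }f\ne0\}.$$
This is an ideal, because $\widetilde K_0$ commutes with each homogeneous element up to a power of $v$.

**Lemma 4.2.** *Let $t=t(P)$.*

1. *If $0,1\in\eta$, the left module $t_\eta/P_\eta$ is killed by a power of each $E_i,F_i\in\mathbf U_\eta$ and by a nonzero polynomial in each $\widetilde K_i\in\mathbf U_\eta$.*
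2. *If $t=P$, $Z$ is a root vector and $Zu\in P$, then $u\in P$.*

*Proof.* (1) As a right ideal, $t_\eta$ is finitely generated. So one polynomial $f(\widetilde K_0)\neq0$ kills $t_\eta/P_\eta$. Apply Lemma 4.1 to the annihilator of this module.

(2) Take $\eta$ large. The defining relations give $E_j^{k+1}x\in\mathbf U_\eta E_j^k$ for every generator $x$; for $x=E_{j\pm1}$, use the Serre relation and induction on $k$. Transporting this to $Z$ shows that
$$X=\{w\in\mathbf U_\eta\mid Z^kw\in P\text{ for some }k\}$$
is an ideal. It is finitely generated as a right ideal, so one power of $Z$ kills $X/P_\eta$. By Lemma 4.1, $X\subset t=P$. $\square$

**Proposition 4.3.** *If $t(P)\ne P$, then $P=P(\mathfrak p;a,b)$ for some $\mathfrak p,a,b$ with $a_1,b_1<\infty$.*

*Proof.* Put $t=t(P)$. Since $P$ is prime, the left module $t/P$ has annihilator $P$.

*Step 1: approximation.* Consider the directed set of pairs $\gamma=(\eta,X)$, where $0,1\in\eta$ and $X\subset\mathbf U\setminus P$ is finite. By primeness, there is a product $w\notin P$ having every element of $X$ as a factor. Choose $\eta_\gamma\supset\eta$ so that all factors lie in $\mathbf U_{\eta_\gamma}$ and $w$ does not kill $t_{\eta_\gamma}/P_{\eta_\gamma}$. By Lemma 4.2 and (3.2), this module has a summand $M_\gamma=L(\lambda^\gamma)\otimes N_\gamma$ not killed by $w$. After twisting $N_\gamma$, we may assume that a middle entry of $\lambda^\gamma$ is $0$.

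Fix an ultrafilter containing all sets $\{\gamma'\mid\gamma'\ge\gamma\}$. The words "almost all" refer to it. By construction,
$$u\in P\iff uM_\gamma=0\text{ for almost all }\gamma.\tag{4.1}$$

*Step 2: passage to the limit.* Let $a_i$ be the limit along the ultrafilter of the $i$th entry of $\lambda^\gamma$, and let $-b_i$ be that of the $i$th entry from the end. Thus $a_i,b_i\in\mathbb N\cup\{\infty\}$. Let $\mathfrak c\subset C$ be the ideal of elements which kill almost all $N_\gamma$.

Let $u\in\mathbf U_\eta$ and $n=|\eta|$. By (3.1), for almost all $\gamma$ the $\mathbf U_\eta$-constituents of $L(\lambda^\gamma)$ lie in $Q_n(a,b)$. Moreover, each member of $Q_n(a,b)$ occurs for almost all $\gamma$. Consider the matrix entries of $u$ on the free $C_\eta$-modules $L(\mu)\otimes C_\eta$, $\mu\in Q_n(a,b)$. Since $C_\eta$ is Noetherian, finitely many $\mu$ suffice to generate the ideal of these entries. So (4.1) says that $u\in P$ if and only if all the entries lie in $\mathfrak c$.

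Thus $P$ is the inverse image of $\operatorname{End}_\Bbbk W(a,b)\otimes\mathfrak c$ under $\mathbf U\to\operatorname{End}_\Bbbk W(a,b)\otimes C$. By Lemma 3.2, $P=P(\mathfrak p;a,b)$ for a prime $\mathfrak p$.

*Step 3: finiteness.* Suppose $a_1=\infty$. Let $0,1\in\eta$, let $u\in t_\eta$ have weight zero, and let $\mu\in Q_n(a,b)$. Then $\mu+k\epsilon_1\in Q_n(a,b)$ for all $k\ge0$. On the highest weight space of $L(\mu+k\epsilon_1)\otimes\mathbb F_{\mathfrak p}$, the element $u$ acts by $h(v^k)$ for a fixed Laurent polynomial $h$. The element $\widetilde K_{\min\eta}$ acts there by $\pm v^{\mu_1-\mu_2+k}$. Lemma 4.2(1) forces $h(v^k)=0$ for large $k$, so $h=0$.

Since $t_\eta$ is graded, the submodule $t_\eta(L(\mu)\otimes\mathbb F_{\mathfrak p})$ therefore misses the highest weight space, and is zero. This holds for all $\mu$ and $\eta$, so $t=P$, a contradiction. If $b_1=\infty$, use $\mu-k\epsilon_n$ and $\widetilde K_{\max\eta-1}$ instead. $\square$

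## 5. Splitting off an oscillator representation

We now show that a prime with $t(P)=P$ has the form $J^\sharp$. After shifting indices, let $\eta=[1,n]$ with $n\ge2$. Let $\mathbf B$ be the subalgebra generated by $\mathbf U_\eta$, $E_0$ and $E_n$. Put $\mathbf T=\mathcal D_\eta[y^{\pm1}]\otimes\mathbf U_\eta$, with $y$ central.

There is a homomorphism $\varphi:\mathbf B\to\mathbf T$ with
$$\varphi|_{\mathbf U_\eta}=\Phi,\qquad\varphi(E_0)=y\partial_1\otimes K_1^{-1},\qquad\varphi(E_n)=x_n\otimes K_n.$$
To obtain it, first apply $\Phi$. In the first factor, specialize the central elements $x_0,\partial_{n+1}$ of $\mathcal D_\eta[x_0,\partial_{n+1}]$ to $y,1$. In the second, project the parabolic subalgebra onto its Levi factor, killing $E_0$ and $E_n$, and then send $K_0,K_{n+1}$ to $1$.

Define
$$Y_1=E_0,\quad Y_{j+1}=[Y_j,E_j]_{v^{-1}},\qquad X_n=E_n,\quad X_j=[E_j,X_{j+1}]_v\qquad(1\le j<n),$$
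$$Z_0=[Y_1,X_1]_v,\qquad Z_i=[Y_i,X_i]_{v^{-1}}\qquad(1\le i\le n).$$
If $A$ and $A''$ commute, then $[[A,A']_q,A'']_{q'}=[A,[A',A'']_{q'}]_q$. So each $Z_i$ has the form $[E_0,[E_1,\dots[E_{n-1},E_n]\dots]]$, with parameters $v^{\pm1}$. By (F5) it is a multiple of some $T_0^{\pm1}\cdots T_{n-1}^{\pm1}(E_n)$. Thus *each $Z_i$ is a root vector*.

We have $[K_j^{-1},E_j]_{v^{-1}}=0=[E_j,K_{j+1}]_v$ and $[\partial_j,x_j]_{v^{\pm1}}=\kappa_j^{\mp1}$. Induction now gives
$$\varphi(Y_j)=y\kappa_{<j}\partial_j\otimes K_j^{-1},\quad\varphi(X_j)=x_j\kappa_{>j}^{-1}\otimes K_j,\quad\varphi(Z_i)=y\kappa_{\le i}\kappa_{>i}^{-1}\otimes1,\tag{5.1}$$
where $\kappa_{<j}=\kappa_1\cdots\kappa_{j-1}$, $\kappa_{>j}=\kappa_{j+1}\cdots\kappa_n$ and $\kappa_{\le i}=\kappa_1\cdots\kappa_i$.

**Lemma 5.1.** *The homomorphism $\varphi$ is injective.*

*Proof.* For $p,q\in\mathbb N^n$ and $k\in\mathbb N$, consider $\mathsf m=Y_1^{p_1}\cdots Y_n^{p_n}Z_0^kX_1^{q_1}\cdots X_n^{q_n}$. By (5.1), $\varphi(\mathsf m)=d_{\mathsf m}\otimes K^{q-p}$, where $d_{\mathsf m}$ is a nonzero multiple of
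$$y^{k+\sum p_j}\prod_i\partial_i^{p_i}x_i^{q_i}\kappa_i^{l_i},\qquad l_i=\sum_{j>i}p_j-k-\sum_{j<i}q_j.$$
We claim that the $d_{\mathsf m}$ are linearly independent. We may fix the weight $q-p$ and the degree in $y$. Then $\mathsf m$ is determined by the numbers $c_i=\min(p_i,q_i)$, and $d_{\mathsf m}$ is a fixed element times a Laurent polynomial in the $\kappa_i$. In the lexicographically leading monomial of this polynomial, the exponent of $\kappa_i$ is
$$c_i+l_i=2\sum_{j\ge i}c_j+\text{constant}.$$
These exponents determine $(c_i)$, which proves the claim. The elements $d_{\mathsf m}\kappa^{p-q}$ are then independent too.

For $u\in\mathbf U_\eta$ we have $\varphi(\mathsf mu)=(d_{\mathsf m}\kappa^{p-q}\otimes1)\Phi(K^{q-p}u)$. The linear map $d\otimes u\mapsto(d\otimes1)\Phi(u)$ is bijective on $\mathbf T$, with inverse $d\otimes u\mapsto\sum d\rho(Su_{(1)})\otimes u_{(2)}$. Hence $\varphi(\sum\mathsf mu_{\mathsf m})=0$, with $u_{\mathsf m}\in\mathbf U_\eta$, forces all $u_{\mathsf m}=0$.

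In particular, the products of the $\mathsf m$ with a PBW basis of $\mathbf U_\eta^+$ are independent. The weights of the $Y_j$, $Z_0$ and the $X_j$ are exactly the positive roots of $[0,n+1]$ which are not roots of $\eta$. Counting dimensions in each weight shows that these products form a basis of $\mathbf U^+_{[0,n+1]}$. So $\mathbf B=\mathbf U^+_{[0,n+1]}\mathbf U_\eta=\sum\mathsf m\mathbf U_\eta$, and the lemma follows. $\square$

**Proposition 5.2.** *If $P$ is prime and $t(P)=P$, then $P=P_1^\sharp$ for a prime ideal $P_1$.*

*Proof.* Identify $\mathbf B$ with its image in $\mathbf T$, and put $I=P\cap\mathbf B$. By (5.1), the $Z_i$ are commuting units of $\mathbf T$. Let $\Sigma$ be the monoid they generate.

*Step 1: inverting the $Z_i$.* For $\sigma\in\Sigma$, conjugation by $\sigma$ is diagonalizable on $\mathbf T$. So for $w\in\mathbf T$, the element $\sigma w\sigma^{-1}$ is a linear combination of the $\sigma^{-k}w\sigma^k$, $k\ge0$. Equivalently,
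$$w\sigma^{-1}\in\sum_{k\ge0}\Bbbk\,\sigma^{-k-1}w\sigma^k.$$
It follows that $\mathbf B'=\bigcup_\sigma\sigma^{-1}\mathbf B$ is a subalgebra of $\mathbf T$, and that $I'=\bigcup_\sigma\sigma^{-1}I$ is an ideal of $\mathbf B'$. By Lemma 4.2(2), $I'\cap\mathbf B=I$.

*Step 2: adjoining the $\kappa_i$.* We write $\kappa_i$ for $\kappa_i\otimes1$. The element $\kappa_i^2=Z_iZ_{i-1}^{-1}$ is a unit of $\mathbf B'$. Conjugation by $\kappa_i$ and by $\kappa_i^2$ have the same eigenspaces on $\mathbf T$. So $\kappa_i$ normalizes $\mathbf B'$ and $I'$, and $\sum_{e\in\{0,1\}^n}\kappa^e\mathbf B'$ is a subalgebra.

This subalgebra contains $1\otimes K_i^{\pm1}=\kappa_i^{\mp1}\Phi(K_i^{\pm1})$. By (5.1), it then contains $\mathcal D_\eta[y^{\pm1}]\otimes1$. By the formulas for $\Phi(E_i)$ and $\Phi(F_i)$, it contains $1\otimes\mathbf U_\eta$. So it equals $\mathbf T$.

The sum is direct. Indeed, $\mathbf T$ has a $(\mathbb Z/2)^n$-grading with
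$$\deg\kappa_i=\epsilon_i,\quad\deg x_i=\sum_{j\ge i}\epsilon_j,\quad\deg\partial_i=\sum_{j>i}\epsilon_j,\quad\deg y=\sum_j\epsilon_j$$
on the first factor, and with $\deg K_i=\epsilon_i$, $\deg E_i=0$, $\deg F_i=\epsilon_i+\epsilon_{i+1}$ on the second. The generators of $\varphi(\mathbf B)$ have degree $0$, so $\kappa^e\mathbf B'$ has degree $e$. Therefore $\widetilde I=\bigoplus_e\kappa^eI'$ is an ideal of $\mathbf T$ with $\widetilde I\cap\mathbf B=I$.

*Step 3: conclusion.* By Lemma 3.3(1), $\widetilde I=\mathcal D_\eta\otimes\widetilde J$ for an ideal $\widetilde J$ of $\mathbf U_\eta[y^{\pm1}]$. With $J(\eta)=\widetilde J\cap\mathbf U_\eta$, this gives
$$P_\eta=\{u\in\mathbf U_\eta\mid\Phi(u)\in\mathcal D_\eta\otimes J(\eta)\}.$$
The equality persists if we replace $J(\eta)$ by the smallest ideal with $\Phi(P_\eta)\subset\mathcal D_\eta\otimes J(\eta)$. These smallest ideals increase with $\eta$. Their union $J$ is an ideal of $\mathbf U$ with $P=J^\sharp$. Now apply Lemma 3.2. $\square$

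## 6. Prime and primitive ideals of $\mathbf U(\infty)$

A *type* is a quadruple $\theta=(s,g,\alpha,\beta)$, where $s,g\in\mathbb N$ and $\alpha,\beta$ are partitions. We write $W(\theta)$, $Q_n(\theta)$ and $P(\mathfrak p,\theta)$ for the objects of §3 attached to
$$a=(\underbrace{\infty,\dots,\infty}_{s},\,g+\alpha_1,\,g+\alpha_2,\dots),\qquad b=(\beta_1,\beta_2,\dots).$$

**Lemma 6.1.** *The ideal $P=P(\mathfrak p,\theta)$ is nonzero. It determines $\theta$ and $\mathfrak q=\mathfrak p\cap\Bbbk[z^{\pm1}]$. If $s=0$, it determines $\mathfrak p$.*

*Proof.* Let $\mathbb L$ be an algebraically closed field of infinite transcendence degree over $\Bbbk$. Call $\xi\in\mathbb L^\times$ a *$\mathfrak q$-point* if the map $z\mapsto\xi$ has kernel $\mathfrak q$.

By (F3), $P\cap\Bbbk[e_1,\dots,e_n]$ is the ideal of symmetric polynomials vanishing at the multisets $\{\xi v^{2(\lambda_i-i)}\}$, where $\xi$ is a $\mathfrak q$-point and $\lambda\in Q_n(\theta)$. The last $n-s$ entries of $\lambda$ run through the finite set $Q_{n-s}(0,g,\alpha,\beta)$. The first $s$ entries may be any decreasing sequence of sufficiently large integers. So the generic points of the components of this ideal are the multisets
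$$\{y_1,\dots,y_s\}\cup\{\xi v^{2(\nu_i-s-i)}\mid1\le i\le n-s\},\qquad\nu\in Q_{n-s}(0,g,\alpha,\beta),\tag{6.1}$$
where $\xi$ is a $\mathfrak q$-point and the $y_j$ are algebraically independent over $\Bbbk(\xi)$. All of these have the same transcendence degree, so each is generic in a component. This degree is at most $s+1$, so $P\ne0$.

For $n\ge s+2$, exactly one coset of $v^{2\mathbb Z}$ contains more than one entry of (6.1), and it contains $n-s$ entries. So $P$ determines $s$. Since $\nu_i-i$ is strictly decreasing, $P$ also determines the set of sequences $(\xi v^{2\nu_i})_i$. For large $n$, the maximum of $\nu_i-\nu_{n-s+1-j}$ is $g+\alpha_i+\beta_j$. These numbers determine $g,\alpha,\beta$.

For large $n$, the last entries of these sequences form the set $\bigcup_{k=-\beta_1}^gv^{2k}\Gamma$, where $\Gamma$ is the set of $\mathfrak q$-points. They are transcendental if and only if $\mathfrak q=0$. Otherwise $\Gamma$ is a conjugacy class of algebraic elements. The classes $v^{2k}\Gamma$, $k\in\mathbb Z$, are then distinct, since their norms differ. So the union determines $\Gamma$, and hence $\mathfrak q$.

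Let $s=0$. The roots of the minimal polynomial of $\widetilde K_i$ modulo $P$ lie in $\pm v^{\mathbb Z}$, with the sign of $\widetilde K_i$ modulo $\mathfrak p$. Since $-1\notin v^{\mathbb Z}$, these signs are determined. If $\mathfrak q=0$, they determine $\mathfrak p$. Otherwise the roots of the minimal polynomial of $K_0$ modulo $P$ form the set $\bigcup_{k=-\beta_1}^{g+\alpha_1}v^k\Gamma'$, where $\Gamma'$ is the conjugacy class of $K_0\bmod\mathfrak p$. As before, this determines $\Gamma'$, and hence $\mathfrak p$. $\square$

**Theorem 6.2.** *Let $\Bbbk$ be a field of characteristic not $2$, and let $v\in\Bbbk^\times$ not be a root of unity.*

1. *The nonzero prime ideals of $\mathbf U$ are exactly the ideals $P(\mathfrak p,\theta)$, where $\mathfrak p\in\operatorname{Spec}C$ and $\theta=(s,g,\alpha,\beta)$ is a type.*
2. *$P(\mathfrak p,\theta)=P(\mathfrak p',\theta')$ if and only if $\theta=\theta'$ and either $s=0$ and $\mathfrak p=\mathfrak p'$, or $s>0$ and $\mathfrak p\cap\Bbbk[z^{\pm1}]=\mathfrak p'\cap\Bbbk[z^{\pm1}]$.*
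3. *The zero ideal and the $P(\mathfrak p,\theta)$ with $\mathfrak p$ maximal are primitive. If $\Bbbk$ is uncountable and algebraically closed, there are no other primitive ideals.*

*In particular, every irreducible representation of $\mathbf U$ has the same kernel as a representation on which all $E_i$ and $F_i$ are locally nilpotent.*

*Proof.* (1) The listed ideals are prime and nonzero by Lemmas 3.1 and 6.1. Conversely, let $P=P_0\ne0$ be prime. As long as $t(P_j)=P_j$, Proposition 5.2 gives a prime $P_{j+1}$ with $P_j=P_{j+1}^\sharp$. Since $P_\eta\ne0$ for some $\eta$, Lemma 3.3(3) shows that this process stops, say at $P_s$.

By Proposition 4.3, $P_s=P(\mathfrak p;a,b)$ with finite $a_1,b_1$. Add $\lim b_i$ to all entries of all highest weights, and twist $\mathfrak p$ to compensate. This gives $P_s=P(\mathfrak p,(0,g,\alpha,\beta))$. By Lemma 3.3(2), $P=P(\mathfrak p,(s,g,\alpha,\beta))$.

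(2) This follows from Lemmas 3.3(2) and 6.1.

(3) Lemma 3.1 gives simple modules for the maximal $\mathfrak p$. When all $a_i=\infty$, the simple module $W(a,b)$ is faithful by (F2).

For the converse, suppose that $\mathfrak p$ is not maximal and that $P=P(\mathfrak p,\theta)$ is the annihilator of a simple module $M$. Since $\mathbf U$ has countable dimension, $\operatorname{End}_{\mathbf U}M=\Bbbk$. Put $A=\mathbf U/P$ and $\mathbb F=\mathbb F_{\mathfrak p}$.

We recall why every nonzero ideal of $A\otimes\mathbb F$ meets $A$; the argument goes back to Martindale [Ma]. Take a nonzero element $\sum u_i\otimes f_i$ of the ideal with fewest terms. Minimality gives $u_1wu_i=u_iwu_1$ for all $w\in A$. Choose $m\in M$ with $u_1m\ne0$. If $u_im\notin\Bbbk u_1m$, the density theorem gives $w$ with $wu_1m=0$ and $wu_im=m$, a contradiction. So $u_im=\gamma u_1m$ with $\gamma\in\Bbbk$. Then $(u_i-\gamma u_1)Au_1m=0$, so $u_i=\gamma u_1$. Hence there is only one term, as required.

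It follows that the annihilator of $W(\theta)\otimes\mathbb F$ in $\mathbf U\otimes\mathbb F$ is $P\otimes\mathbb F$. Now take $\mathbb F$ as ground field. The former ideal is $P(\mathfrak m,\theta)$ for a maximal ideal $\mathfrak m$ of $C\otimes\mathbb F$. The latter is $P(\mathfrak p\otimes\mathbb F,\theta)$, and the prime $\mathfrak p\otimes\mathbb F$ meets $\mathbb F[z^{\pm1}]$ in $0$. This contradicts (2). $\square$

We finish by locating the algebra of Du and Fu in this classification. Let $\mathfrak p_1=(K_i-1\mid i\in\mathbb Z)$ and $P_\alpha=P(\mathfrak p_1,(0,0,\alpha,\varnothing))$.

**Corollary 6.3.** *The map $D\mapsto\bigcap_{\alpha\in D}P_\alpha$ is a bijection from the sets of partitions of size at most $r$ which are closed under taking subdiagrams onto the ideals of $\mathbf U$ containing $\ker\zeta_r$. In particular, $\ker\zeta_r=\bigcap_{|\alpha|=r}P_\alpha$, and $U_\Bbbk(\infty,r)$ has finitely many ideals.*

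*Proof.* Let $J\supset\ker\zeta_r$ and $|\eta|\ge r$. By §2, the image of $\mathbf U_\eta$ under $\zeta_r$ is the semisimple algebra $\mathcal S_\Bbbk(\eta,\le r)$. So $J_\eta$ is determined by the set $D_\eta$ of partitions $\alpha$, $|\alpha|\le r$, with $J_\eta L(\alpha)=0$.

For $\eta'\supset\eta$, the set $D_\eta$ consists of the constituents of the restrictions of the $L(\alpha)$, $\alpha\in D_{\eta'}$. If $|\eta'|\ge|\eta|+r$, then by (3.1) these are the subdiagrams of members of $D_{\eta'}$. So every $D_\eta$ is closed under taking subdiagrams, and hence is independent of $\eta$. The result follows, since $Q_n(0,0,\alpha,\varnothing)$ is the set of subdiagrams of $\alpha$ for $n\ge|\alpha|$. $\square$

**Remark 6.4.** (1) The proof also describes the quotients. Iterating $\Phi$ embeds $\mathbf U/P(\mathfrak p,(s,g,\alpha,\beta))$ in $\mathcal D^{\otimes s}\otimes\mathbf U/P(\mathfrak p,(0,g,\alpha,\beta))$. For maximal $\mathfrak p$, the last factor is a union of finite dimensional semisimple algebras.

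(2) Every semiprime ideal is an intersection of the primes found above. We do not classify arbitrary ideals, apart from those in Corollary 6.3. Unlike §2, Theorem 6.2 makes no claim at roots of unity.

## References

[APW] H. H. Andersen, P. Polo and K. Wen, *Representations of quantum algebras*, Invent. Math. **104** (1991), 1–59.

[BLM] A. A. Beilinson, G. Lusztig and R. MacPherson, *A geometric setting for the quantum deformation of $GL_n$*, Duke Math. J. **61** (1990), 655–677.

[BG] K. A. Brown and K. R. Goodearl, *Lectures on Algebraic Quantum Groups*, Birkhäuser, 2002.

[DJ] R. Dipper and G. James, *$q$-Tensor space and $q$-Weyl modules*, Trans. Amer. Math. Soc. **327** (1991), 251–282.

[Di] J. Dixmier, *Enveloping Algebras*, Amer. Math. Soc., 1996.

[Do] S. Doty, *Presenting generalized $q$-Schur algebras*, Represent. Theory **7** (2003), 196–213.

[DG] S. Doty and A. Giaquinto, *Presenting Schur algebras*, Int. Math. Res. Not. (2002), 1907–1944.

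[DF] J. Du and Q. Fu, *Quantum $\mathfrak{gl}_\infty$, infinite $q$-Schur algebras and their representations*, arXiv:0708.2525.

[DP] J. Du and B. Parshall, *Monomial bases for $q$-Schur algebras*, Trans. Amer. Math. Soc. **355** (2003), 1593–1620.

[Ha] T. Hayashi, *$Q$-analogues of Clifford and Weyl algebras—spinor and oscillator representations of quantum enveloping algebras*, Comm. Math. Phys. **127** (1990), 129–144.

[Ja] J. C. Jantzen, *Lectures on Quantum Groups*, Amer. Math. Soc., 1996.

[Ma] W. S. Martindale III, *Prime rings satisfying a generalized polynomial identity*, J. Algebra **12** (1969), 576–584.

[PP1] I. Penkov and A. Petukhov, *On ideals in the enveloping algebra of a locally simple Lie algebra*, Int. Math. Res. Not. (2015), 5196–5228.

[PP2] I. Penkov and A. Petukhov, *Primitive ideals of $\mathrm U(\mathfrak{sl}(\infty))$*, arXiv:1608.08934.

[RTF] N. Yu. Reshetikhin, L. A. Takhtadzhyan and L. D. Faddeev, *Quantization of Lie groups and Lie algebras*, Leningrad Math. J. **1** (1990), 193–225.

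[Zh] A. Zhilinskii, *Coherent systems of representations of inductive families of simple complex Lie algebras* (Russian), preprint, Minsk, 1990.
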